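\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\newfont{\cyr}{wncyr10 scaled 1100}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fP}{\mathfrak P}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Sha}{\mbox{\cyr{X}}}
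\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Analytic ranks of residually reducible newforms]{On analytic ranks of residually reducible\\newforms of prime power level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $2$, trivial character and level a power of a prime $p$, and suppose that its Galois representation is reducible modulo a prime above $p$. We prove that if $p$ is regular, then $L(f,s)$ vanishes to order at most $1$ at $s=1$. The same holds for every $p$ when the reduction has a trivial constituent, and for irregular $p$ under a condition on two Bernoulli numbers. For powers of a regular prime, this settles the residually reducible case of a conjecture of Greenberg, with no exceptional forms. It also gives the rank part of the Birch and Swinnerton-Dyer conjecture and the finiteness of the Shafarevich--Tate group for the associated abelian varieties. More precisely, we find an imaginary quadratic field $K$, depending only on the residual representation, such that $L(f/K,\chi,s)$ has a simple central zero for every finite order character $\chi$ of the anticyclotomic $\Z_p$-extension of $K$.
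\end{abstract}

\subjclass[2020]{11F67 (primary), 11G40, 11F33 (secondary)}
\keywords{Modular forms, analytic ranks, Heegner points, Eisenstein congruences, Bernoulli numbers.}

\maketitle

\section{Introduction}

This article is concerned with the central order of vanishing of the $L$-functions of weight $2$ newforms whose level is an arbitrary power of a fixed prime number $p$.

Let $\mathcal N_p$ be the set of newforms of weight $2$, trivial character and level $p^n$ for some $n\geq1$. The \emph{analytic rank} of $f\in\mathcal N_p$ is $r_\an(f)=\ord_{s=1}L(f,s)$, and the functional equation determines its parity. A conjecture of Greenberg (\cite{Greenberg}) predicts that $r_\an(f)\leq1$ for all but finitely many $f\in\mathcal N_p$. As we recall in \S\ref{greenberg-subsec}, this is known along certain one-parameter families, while analytic methods give the bound for a positive proportion of forms that they do not identify. Here we sort the elements of $\mathcal N_p$ by their reductions modulo $p$ and treat entire congruence classes.

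Fix a prime $\fP$ of $\bar\Q$ above $p$. Put $I_p=\{0,2,4,\dots,p-3\}$ for odd $p$, and $I_2=\{0\}$. If the mod $\fP$ representation of $f\in\mathcal N_p$ is reducible, then there is a unique $i\in I_p$ such that
\begin{equation} \label{index-eq}
a_\ell(f)\equiv\ell^i+\ell^{1-i}\pmod\fP\qquad\text{for all primes $\ell\neq p$.}
\end{equation}
We call $i$ the \emph{index} of $f$. Each index is attained by infinitely many forms (Remark \ref{infinite-rem}). We say that $i\in I_p$ is \emph{admissible} if
\[ i=0,\qquad\text{or}\qquad i=\frac{p+1}{2},\qquad\text{or}\qquad p\nmid B_iB_{2(p-i)}, \]
where $B_k$ is the $k$-th Bernoulli number. If $p$ is regular, then all indices are admissible. Finally, let $A_f$ be the abelian variety over $\Q$ attached to $f$.

Our first result (Theorem \ref{Q-thm}) is the following.

\begin{theoremA}
Let $f\in\mathcal N_p$ be reducible modulo $\fP$. Suppose that $p$ is regular or, more generally, that the index of $f$ is admissible. Then $r_\an(f)\leq1$. Moreover, $\rank_\Z A_f(\Q)=\ord_{s=1}L(A_f,s)$ and $\Sha(A_f/\Q)$ is finite.
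\end{theoremA}

The case of index $0$ needs no assumption on $p$. It applies to every abelian variety over $\Q$ with real multiplication, good reduction outside $p$ and a rational point of order $p$ (Corollary \ref{RM-coro}).

We deduce Theorem A from a statement over an imaginary quadratic field (Theorem \ref{K-thm}).

\begin{theoremB}
Let $i\in I_p$ be admissible. There is an imaginary quadratic field $K$, in which $p$ splits, with the following property. For every $f\in\mathcal N_p$ of index $i$ and every finite order character $\chi$ of the Galois group of the anticyclotomic $\Z_p$-extension of $K$, the function $L(f/K,\chi,s)$ has a simple zero at $s=1$.
\end{theoremB}

The results of Cornut (\cite{Cornut}) and Vatsal (\cite{Vatsal}) on Mazur's conjecture concern one form at a time and characters of sufficiently large conductor. In Theorem B a single field serves infinitely many forms, and no character is excluded.

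Let us outline the proofs and indicate what they owe to earlier work. The $p$-adic logarithm of a Heegner point on $A_f$ is a sum of values of a $p$-adic modular function $G_f$ at CM points (\S\ref{log-subsec}); formulas of this kind are due to Bertolini--Darmon--Prasanna (\cite{BDP}) and Liu--Zhang--Zhang (\cite{LZZ}). Modulo $\fP$, the function $G_f$ depends only on the index of $f$, and the sum can be evaluated by formulas of Katz (\cite{Katz-Eis}) and Gross (\cite{Gross}). This is the method of Kriz and Li (\cite{KL}), which has a precursor in work of Mazur (\cite{Mazur}). For a \emph{given} field $K$ and trivial $\chi$, the criterion that we obtain in Sections \ref{heegner-sec} and \ref{eisenstein-sec} is essentially theirs. We prove it in the form that we need and extend it to ramified $\chi$, using Serre--Tate expansions as in \cite{CH}.

The main point is then to show that a field $K$ meeting the criterion \emph{exists}, for every $p$ and every admissible index (Section \ref{choice-sec}). For $i\neq0$ one has to make the generalized Bernoulli number $B_{p-i,\chi_K}$ prime to $p$ while forcing $p$ itself to split in $K$. We do so by applying to Cohen's Eisenstein series of half-integral weight (\cite{Cohen}) an argument with theta cycles that Kiming and Olsson introduced for partition congruences (\cite{KO}). Two indices escape this argument, and for them we write down $K$ explicitly.

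We do not prove Greenberg's conjecture in full. Our results say nothing about residually irreducible forms, about nonzero indices $i$ with $p\,|\,B_i$, or about levels with more than one prime factor.

\subsection{Notation and conventions}

We regard $\bar\Q$ as a subfield of $\C$ and fix an embedding $\bar\Q\hookrightarrow\bar\Q_p$ inducing $\fP$. Congruences modulo $\fP$ between $p$-adic numbers are taken modulo the maximal ideal. We write $\log_p$ for the $p$-adic logarithm and $\omega$ for the Teichm\"uller character modulo $p$. For a quadratic field $K$, we denote by $\chi_K$ its Dirichlet character and by $h_K$ its class number. On $q$-expansions we set $\theta=q\,d/dq$.

For odd $p$ we use the following properties of the Kubota--Leopoldt function of an even character $\varphi\neq1$ whose conductor is not divisible by $p^2$ (\cite[Theorem 5.11 and Corollary 5.13]{Wa}). Its values at integers are $p$-integral and all congruent modulo $p$, and for $k\geq1$ one has
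\begin{equation} \label{KL-eq}
L_p(1-k,\varphi)=-\bigl(1-\varphi\omega^{-k}(p)p^{k-1}\bigr)\frac{B_{k,\varphi\omega^{-k}}}{k}.
\end{equation}

\section{Greenberg's conjecture and residual representations}

In this section we state the conjecture and collect the elementary facts about indices.

\subsection{Greenberg's conjecture} \label{greenberg-subsec}

For forms with trivial character, the conjecture in \cite{Greenberg} reads as follows.

\begin{conjecture}[Greenberg] \label{greenberg-conj}
Let $\Sigma$ be a finite set of primes. Among the newforms of weight $2$ and trivial character whose level is divisible only by primes in $\Sigma$, all but finitely many have analytic rank at most $1$.
\end{conjecture}

Rohrlich proved this for anticyclotomic families of CM forms (\cite{Rohrlich}). Howard proved it for the self-dual twists of the weight $2$ members of a Hida family, under technical hypotheses and provided that one member has small analytic rank (\cite{Howard}). For $\Sigma=\{p\}$, a family of either kind contains $O(p^{n/2})$ forms of level $p^n$, out of a total of order $p^n$. By the method of moments, the central value is nonzero for a positive proportion of all forms of level $p^n$ (see \cite{BF}).

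\subsection{The index of a residually reducible newform}

Let $f=\sum a_nq^n\in\mathcal N_p$.

\begin{lemma} \label{index-lemma}
If $f$ is reducible modulo $\fP$, then \eqref{index-eq} holds for a unique $i\in I_p$, and
\[ \frac{a_n}{n}\equiv\sum_{ab=n}a^{i-1}b^{-i}\pmod\fP\qquad\text{whenever $p\nmid n$.} \]
\end{lemma}

\begin{proof} The two constituents are characters with values in $\bar\F_p^\times$ that are unramified outside $p$. By the Kronecker--Weber theorem they are powers of the mod $p$ cyclotomic character. Their exponents add up to $1$ modulo $p-1$, so for odd $p$ exactly one of them is even. This gives \eqref{index-eq}, and uniqueness follows from the linear independence of characters. The Hecke polynomial at $\ell\neq p$ is then congruent to $(1-\ell^iX)(1-\ell^{1-i}X)$, and the last assertion follows from the Euler product. \end{proof}

\begin{lemma} \label{regular-lemma}
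If $p$ is regular, then every $i\in I_p$ is admissible.
\end{lemma}

\begin{proof} If $i\notin\{0,(p+1)/2\}$, then neither $i$ nor $2(p-i)$ is divisible by $p-1$ or by $p$. By Kummer's congruences, $B_i$ and $B_{2(p-i)}$ are prime to $p$. \end{proof}

\begin{remark} \label{infinite-rem}
Although we do not use this fact, each $i\in I_p$ is the index of infinitely many forms. For $p\leq3$ see Remark \ref{small-rem}. For $p\geq5$, let $D$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$, and let $\Pi$ be the maximal ideal of the maximal order of $D_p$. Let $S_n$ be the module of $\Z_p$-valued automorphic functions on $D^\times/\Q^\times$ of level $1+\Pi^n$ at $p$ and maximal level elsewhere. The system \eqref{index-eq} is a twist of an Eisenstein system of level $1$, so by \cite{Serre-letters} the localization of $S_1$ at it is nonzero. The $p$-group $P_n=(1+\Pi)\Q_p^\times/(1+\Pi^n)\Q_p^\times$ acts freely on the underlying finite set, because $D^\times/\Q^\times$ has no $p$-torsion. Hence the localization of $S_n$ is free and nonzero over $\Z_p[P_n]$, and its rank tends to infinity. Each automorphic representation contributes a bounded amount to this rank and only finitely many are one-dimensional. The claim follows from the Jacquet--Langlands correspondence.
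\end{remark}

\section{$p$-adic modular functions and Heegner points} \label{heegner-sec}

The goal of this section is a criterion for simple zeros (Theorem \ref{criterion-thm}) that depends only on the reduction of $f$ modulo $\fP$. Residual reducibility plays no role here.

\subsection{The ordinary locus}

Let $\cX$ be the formal completion of the projective $j$-line over $\Z_p$ along the complement of the supersingular points in its special fibre. Let $\cO$ be the valuation ring of a sufficiently large finite extension of $\Q_p$, with uniformizer $\varpi$, and set $R=\Gamma(\cX,\cO_\cX)\otimes_{\Z_p}\cO$. For $G\in R[1/p]$ and an elliptic curve $E$ with ordinary reduction, we write $G(E)$ or $G(j(E))$ for the value of $G$ at $E$.

\begin{lemma} \label{q-lemma}
If $G\in R[1/p]$ has $q$-expansion in $\varpi^m\cO[\![q]\!]$, then $G\in\varpi^mR$.
\end{lemma}

\begin{proof} The ring $R/\varpi R$ consists of rational functions of $j$ that are regular at infinity. It therefore injects into $(\cO/\varpi)[\![1/j]\!]=(\cO/\varpi)[\![q]\!]$, and the lemma follows. \end{proof}

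We recall some facts from \cite{Katz-padic} and \cite{Serre-zeta}. The ring $R[1/p]$ is the space of $p$-adic modular forms of weight $0$ and level $1$. A classical form of weight $2$ on $\Gamma_0(p^n)$ is a $p$-adic modular form of weight $2$ and level $1$, and $\theta$ raises weights by $2$. Thus for $f=\sum a_nq^n\in\mathcal N_p$ we obtain
\[ G_f:=\sum_{p\nmid n}\frac{a_n}{n}q^n=\lim_{m\to\infty}\theta^{(p-1)p^m-1}f\in R. \]
There is also an operator $U$ on $R$ given by $(UG)(E)=\sum_DG(E/D)$, where $D$ runs over the $p$ non-canonical subgroups of $E$ of order $p$. It sends $\sum c_nq^n$ to $p\sum c_{pn}q^n$. In particular,
\begin{equation} \label{U-eq}
UG_f=0.
\end{equation}

\subsection{Logarithms} \label{log-subsec}

Let $f\in\mathcal N_p$ and put $f^\flat=\sum_{p\nmid n}a_nq^n$. If the level of $f$ is at least $p^2$, then $f^\flat=f$; otherwise $f^\flat(z)=f(z)-a_pf(pz)$. In both cases $\omega_f=f^\flat\,dq/q$ is a regular differential on $X=X_0(p^r)$ for some $r\geq2$. Let $J$ be the Jacobian of $X$ and let
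\[ \log_f:J(\bar\Q_p)\longrightarrow\bar\Q_p \]
be the locally analytic homomorphism with differential $\omega_f$.

Attaching to $E$ its canonical subgroup of order $p^r$ defines a section $s$ of $X\to X_0(1)$ over $\cX$, which preserves $q$-expansions. It identifies $\cX$ with an open part of the formal completion of the Katz--Mazur model of $X$ over $\Z_p$ (\cite[Chapter 13]{KM}); in particular, that model is smooth along the image of $s$.

\begin{proposition} \label{log-prop}
If $E/\bar\Q_p$ has good ordinary reduction, then $\log_f\bigl(s(E)-\infty\bigr)=G_f(E)$.
\end{proposition}

\begin{proof} Write $\lambda(E)$ for the left-hand side. The Abel--Jacobi map extends to a morphism from the smooth locus of the model of $X$ to the N\'eron model of $J$. It sends each residue disc of $\cX$ into a translate of the formal group, so $\lambda$ is given by a convergent power series on each disc. Now $d\lambda=s^*\omega_f$, and $dG_f=s^*\omega_f$ by comparison of $q$-expansions. Therefore $c=\lambda-G_f$ is constant on each residue disc.

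The Hecke correspondence $U_p$ on $X$ annihilates $\omega_f$. It sends $\infty$ to $p\cdot\infty$ and $s(E)$ to $\sum_Ds(E/D)$, so $\sum_D\lambda(E/D)=0$. Together with \eqref{U-eq}, this gives $\sum_Dc(E/D)=0$. All the curves $E/D$ reduce to $\bar E^{(1/p)}$, where $\bar E$ is the reduction of $E$. Hence $c$ vanishes on the residue disc of $\bar E^{(1/p)}$, and every disc of good ordinary reduction has this form. \end{proof}

\subsection{CM points} \label{CM-subsec}

Let $K$ be an imaginary quadratic field in which $p=\p\bar\p$ splits, where $\p$ lies under $\fP$. For $m\geq0$, let $H_m$ be the ring class field of $K$ of conductor $p^m$. Let $\cJ_m\subset H_m$ be the set of $j$-invariants of elliptic curves with complex multiplication by the order of conductor $p^m$; the group $\Gal(H_m/K)$ acts simply transitively on it.

These curves have good ordinary reduction. The Tate module of the formal group of such a curve $E$ is the intersection of $T_p(E)$ with the $\p$-component of $T_p(E)\otimes\Q$. It follows that $s$ commutes with $\Gal(\bar\Q/K)$ on $\cJ_m$, so $s(\cJ_m)\subset X(H_m)$. For $m=0$ the canonical subgroup of order $p^r$ is $E[\p^r]$.

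For $G\in R[1/p]$ define
\[ \Tr_K(G)=\sum_{j\in\cJ_0}G(j). \]
Let $\chi$ be a character of $\Gal(H_m/K)$, with $m$ as small as possible. Fix $j_m\in\cJ_m$ and set
\[ S(G,\chi)=\sum_{\sigma\in\Gal(H_m/K)}\chi(\sigma)G(j_m^\sigma). \]

\begin{proposition} \label{twist-prop}
Let $G\in R$ satisfy $UG=0$ and $\Tr_K(G)\not\equiv0\pmod\fP$. If the order of $\chi$ is a power of $p$, then $S(G,\chi)\neq0$.
\end{proposition}

\begin{proof} The values of $\chi$ are congruent to $1$ modulo $\fP$, which settles the case $m=0$.

Let $m\geq1$. We use Serre--Tate theory (\cite{Katz-ST}) over $W=W(\bar\F_p)$. For $j\in\cJ_0$, let $E_{j,t}$ be the deformation with parameter $t\in\widehat{\mathbb G}_m$ of the reduction of the curve with invariant $j$. Then $j(E_{j,1})=j$, and $E_{j,t}$ has invariant in $\cJ_m$ exactly when $t$ is a primitive $p^m$-th root of unity. Each element of $\cJ_m$ comes from exactly $u=\#\cO_K^\times/2$ pairs $(j,t)$, all with the same $j$.

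Fix a primitive $p^m$-th root of unity $\zeta$. An element of the inertia group at $\fP$ with cyclotomic character $a$ sends $j(E_{j,\zeta})$ to $j(E_{j,\zeta^a})$. Hence inertia acts on $H_m$ through a surjection $(\Z/p^m\Z)^\times\to\Gal(H_m/H_0)$, under which the classes congruent to $1$ modulo $p^{m-1}$ map onto $\Gal(H_m/H_{m-1})$. By the minimality of $m$, the pullback $\chi_p$ of $\chi$ is a primitive character modulo $p^m$. In particular, $\tau=\sum_a\chi_p(a)\zeta^a$ is nonzero.

Since $G(E_{j,t})$ is a power series in $t-1$ with integral coefficients, there is an integral measure $\mu_j$ on $\Z_p$ such that
\[ G(E_{j,t})=\int t^x\,d\mu_j(x). \]
The curves $E_{j,\xi t}$ with $\xi^p=1$ are the $p$ non-canonical quotients of a single curve. So $UG=0$ gives $\sum_{\xi^p=1}G(E_{j,\xi t})=0$, which means that $\mu_j$ is supported on $\Z_p^\times$. Choose $\sigma_j\in\Gal(H_m/K)$ sending $j_m$ to $j(E_{j,\zeta})$. Then
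\[ u\cdot S(G,\chi)=\sum_{j\in\cJ_0}\chi(\sigma_j)\sum_a\chi_p(a)\int\zeta^{ax}\,d\mu_j(x)=\tau\sum_{j\in\cJ_0}\chi(\sigma_j)\int_{\Z_p^\times}\chi_p^{-1}\,d\mu_j. \]
The last sum is congruent modulo $\fP$ to $\sum_j\int d\mu_j=\Tr_K(G)$, so it is nonzero. \end{proof}

\subsection{A criterion for simple zeros}

With $\chi$ as above, consider the Heegner divisor class
\[ y_\chi=\sum_{\sigma\in\Gal(H_m/K)}\bigl(s(j_m)^\sigma-\infty\bigr)\otimes\chi(\sigma)\in J(H_m)\otimes\bar\Q. \]
Since $p$ splits in $K$, the Rankin--Selberg $L$-function $L(f/K,\chi,s)$ has sign $-1$. The Gross--Zagier formula (\cite{GZ}), in the form valid for arbitrary CM points (\cite[Theorem 1.2]{YZZ}), expresses the N\'eron--Tate height of the $f$-isotypic component of $y_\chi$ as a multiple of $L'(f/K,\chi,1)$. The Hodge class used as a base point in \cite{YZZ} differs from $\infty$ by a torsion class. As the height is positive definite, we have the following consequence.

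\begin{theorem}[Gross--Zagier, Yuan--Zhang--Zhang] \label{GZ-thm}
If the $f$-isotypic component of $y_\chi$ is nonzero, then $L(f/K,\chi,s)$ has a simple zero at $s=1$.
\end{theorem}

We can now prove our criterion.

\begin{theorem} \label{criterion-thm}
Let $f\in\mathcal N_p$ and suppose that $\Tr_K(G_f)\not\equiv0\pmod\fP$. Let $\chi$ be a ring class character of $K$ whose conductor and order are powers of $p$. Then the $f$-isotypic component of $y_\chi$ is nonzero, and $L(f/K,\chi,s)$ has a simple zero at $s=1$.
\end{theorem}

\begin{proof} Extend $\log_f$ linearly to $J(H_m)\otimes\bar\Q$. Since $\log_f\circ\,T_\ell=a_\ell\log_f$ for $\ell\neq p$, this map factors through the projection to the $f$-isotypic component. Proposition \ref{log-prop} gives $\log_f(y_\chi)=S(G_f,\chi)$, which is nonzero by \eqref{U-eq} and Proposition \ref{twist-prop}. Now apply Theorem \ref{GZ-thm}. \end{proof}

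\section{Eisenstein functions at CM points} \label{eisenstein-sec}

For $i\in I_p$, put $\psi=\omega^i$ and
\[ G_i=\sum_{\substack{a,b\geq1\\p\nmid ab}}\frac{\psi(a)\psi^{-1}(b)}{a}\,q^{ab}\in\Z_p[\![q]\!]. \]
In this section we write $G_i$ in terms of logarithms of modular units and compute its trace. The resulting formulas are due to Katz (\cite{Katz-Eis}) and Gross (\cite{Gross}); we derive them in order to keep track of powers of $p$. The field $K$ is as in \S\ref{CM-subsec}.

\subsection{The index zero}

Let $\alpha$ be a generator of $\p^{h_K}$, so that $\bar\alpha\in\Z_p^\times$.

\begin{proposition} \label{zero-prop}
The series $G_0$ belongs to $R$, and
\[ \Tr_K(G_0)=-\frac{p-1}{2p}\log_p\bar\alpha. \]
\end{proposition}

\begin{proof} Consider the function $V(z)=\Delta(z)^p\Delta(p^2z)\Delta(pz)^{-p-1}$ on $X_0(p^2)$. It is regular at $\infty$ and away from the cusps, and its $q$-expansion is congruent to $1$ modulo $p$. By Lemma \ref{q-lemma}, $s^*V\in1+pR$, so $\log_p(s^*V)$ converges in $R[1/p]$.

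Put $P(q)=\sum_{a,b\geq1}q^{ab}/a$. Then $\log(\Delta/q)=-24P(q)$ and
\[ G_0=P(q)-\bigl(1+p^{-1}\bigr)P(q^p)+p^{-1}P\bigl(q^{p^2}\bigr). \]
Therefore $\log_p(s^*V)=-24p\,G_0$, and $G_0\in R$ by Lemma \ref{q-lemma}.

Regard $\Delta$ as a function of lattices, homogeneous of degree $-12$. For a fractional ideal $\fa$ of $K$ we have
\[ V\bigl(s(\C/\fa)\bigr)=p^{12(p-1)}\left(\frac{\Delta(\fa)}{\Delta(\p^{-1}\fa)}\right)^{p}\frac{\Delta(\p^{-2}\fa)}{\Delta(\p^{-1}\fa)}. \]
Multiplication by $\p^{-1}$ permutes the ideal classes. By homogeneity, the product of the ratios $\Delta(\p^{-1}\fa)/\Delta(\fa)$ over all classes is therefore $\alpha^{12}$. Since $\alpha\bar\alpha=p^{h_K}$, we get
\[ \prod_{j\in\cJ_0}V(s(j))=\bar\alpha^{12(p-1)}. \]
Taking logarithms proves the formula. \end{proof}

\subsection{Nonzero indices}

Now let $i\neq0$. Then $p\geq5$ and $\psi$ is an even character of conductor $p$. Set $w=\#\cO_K^\times$.

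\begin{proposition} \label{nonzero-prop}
The series $G_i$ belongs to $R$, and there is a root of unity $\rho$ such that
\[ \Tr_K(G_i)=-\frac{w\rho}{8}\,B_{1,\psi^{-1}\chi_K}\,L_p(1,\psi). \]
\end{proposition}

\begin{proof} Put $\zeta=e^{2\pi\sqrt{-1}/p}$ and $\tau=\sum_c\psi^{-1}(c)\zeta^c$. The variables $c$ and $d$ run over $(\Z/p\Z)^\times$.

\emph{Step 1: modular units.} For a point $z$ of order $p$ on an elliptic curve $E'$, let $\Theta(E',z)$ be the $12p$-th power of the Siegel function (\cite[Chapter 2]{KuL}). It is a nowhere vanishing algebraic function of the pair $(E',z)$, defined over $\Q$. Take for $E'$ the Tate curve with parameter $q^p$, and $z=q^b\zeta^c$ with $0<b<p$. Then $\Theta(E',z)$ equals
\[ \prod_{\substack{m>0\\m\equiv b\ (p)}}(1-\zeta^cq^m)^{12p}\prod_{\substack{m>0\\m\equiv-b\ (p)}}(1-\zeta^{-c}q^m)^{12p}, \]
up to a $p$-th root of unity and a power of $q$ that depends only on $b$.

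Let $C$ be a cyclic subgroup of order $p^2$ of an elliptic curve $E$, and put $E'=E/pC$. Then $E'[p]=(E[p]/pC)\oplus(C/pC)$. For $z=z_1+z_2$ in this decomposition, let $e(z)$ be the Weil pairing of $z_1$ and $z_2$. Define a modular unit on $X_0(p^2)$ by
\[ V_d(E,C)=\prod_{e(z)=\zeta^d}\Theta(E',z). \]
At the cusp $\infty$, the curve $E'$ is the Tate curve with parameter $q^p$. We fix the sign of the pairing so that $e(q^b\zeta^c)=\zeta^{bc}$. Thus $V_d/V_1$ is regular at $\infty$ and its $q$-expansion is congruent to $1$ modulo $1-\zeta$. By Lemma \ref{q-lemma}, its logarithm along $s$ converges in $R[1/p]$. Since $\psi$ is even and nontrivial,
\begin{equation} \label{log-V-eq}
\sum_d\psi^{-1}(d)\log_ps^*(V_d/V_1)=24p\sum_{p\nmid m}\sum_c\psi^{-1}(mc)\log(1-\zeta^cq^m)=-24p\,\tau\,G_i.
\end{equation}
Another application of Lemma \ref{q-lemma} shows that $G_i\in R$.

\emph{Step 2: elliptic units.} Put $\eta=\prod_{j\in\cJ_0}V_1(s(j))\in K(\zeta)$, and let $\sigma_d\in\Gal(K(\zeta)/K)$ send $\zeta$ to $\zeta^d$. The set $s(\cJ_0)$ is defined over $K$, so $\sigma_d\eta=\prod_jV_d(s(j))$.

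At a point of $s(\cJ_0)$, the curve $E'$ has complex multiplication by $\cO_K$ and the decomposition above is $E'[p]=E'[\bar\p]\oplus E'[\p]$. The points $z$ with $e(z)\neq1$ are thus the generators of $E'[p]$ over $\cO_K$. Let $K(p)$ be the ray class field of $K$ modulo $p$. The group $\Gal(K(p)/K)$ acts simply transitively on the isomorphism classes of such pairs $(E',z)$, and each class is represented by $w$ points $z$. As the Weil pairing is Galois equivariant,
\[ \eta=N_{K(p)/K(\zeta)}(\epsilon)^w, \]
where $\epsilon=\Theta(E',z)$ for one pair with $e(z)=\zeta$. The number $\epsilon$ is a Siegel--Ramachandra invariant of conductor $\p\bar\p$, hence a unit (\cite[Chapter 11]{KuL}).

For a primitive character $\varphi$ of $\Gal(K(p)/K)$, Kronecker's second limit formula (\cite{Stark}) states that
\[ \sum_\sigma\varphi(\sigma)\log|\epsilon^\sigma|=-6p\,\rho\,L'(0,\varphi), \]
where $\rho$ is a value of $\varphi$ depending on the choice of $\epsilon$ among its conjugates. Take $\varphi=\psi^{-1}\circ N_{K/\Q}$, for which $L(s,\varphi)=L(s,\psi^{-1})L(s,\psi^{-1}\chi_K)$. We have $L(0,\psi^{-1})=0$ and
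\[ L'(0,\psi^{-1})=-\frac12\sum_d\psi^{-1}(d)\log|1-\zeta^d|\neq0,\qquad L(0,\psi^{-1}\chi_K)=-B_{1,\psi^{-1}\chi_K}. \]
It follows that
\begin{equation} \label{complex-eq}
\sum_d\psi^{-1}(d)\log|\sigma_d\eta|=-3pw\rho\,B_{1,\psi^{-1}\chi_K}\sum_d\psi^{-1}(d)\log|1-\zeta^d|.
\end{equation}

\emph{Step 3: passage to $p$-adic logarithms.} The two elements
\[ \sum_d\psi^{-1}(d)\otimes\sigma_d\eta\qquad\text{and}\qquad\sum_d\psi^{-1}(d)\otimes(1-\zeta^d) \]
lie in the $\psi$-eigenspace of $\bar\Q\otimes\cO_{K(\zeta)}^\times$. By Dirichlet's unit theorem, this eigenspace is one-dimensional. The two elements are therefore proportional, and \eqref{complex-eq} gives the constant. Hence \eqref{complex-eq} remains true with $\log_p$ in place of $\log|\cdot|$.

By \eqref{log-V-eq}, the left-hand side then becomes $-24p\,\tau\Tr_K(G_i)$. By Leopoldt's formula (\cite[Theorem 5.18]{Wa}), the sum on the right becomes $-\tau L_p(1,\psi)$. The proposition follows. \end{proof}

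\begin{corollary} \label{bernoulli-coro}
If $i\neq0$, then $\Tr_K(G_i)$ is a $p$-adic unit if and only if $p\nmid B_i\,B_{p-i,\chi_K}$.
\end{corollary}

\begin{proof} Put $k=p-i$, so that $k\geq3$ and $\omega^{k-1}=\psi^{-1}$. By \eqref{KL-eq} and the congruences recalled with it,
\[ L_p(1,\psi)\equiv-\frac{B_i}{i},\qquad B_{1,\psi^{-1}\chi_K}=-L_p(0,\chi_K\omega^k)\equiv\frac{B_{k,\chi_K}}{k}\pmod p. \]
Since $p\geq5$, the factor $w\rho/8$ is a unit. \end{proof}

\section{Choice of the imaginary quadratic field} \label{choice-sec}

This section is devoted to the proof of the following result.

\begin{theorem} \label{choice-thm}
If $i\in I_p$ is admissible, then there is an imaginary quadratic field $K$ in which $p$ splits and such that $\Tr_K(G_i)$ is a $p$-adic unit.
\end{theorem}

We treat the three kinds of admissible indices in turn. For the first two we need a crude bound on class numbers.

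\begin{lemma} \label{class-lemma}
If $K$ is an imaginary quadratic field with discriminant $D$ and $|D|\leq4(p-1)$, then $h_K<p$.
\end{lemma}

\begin{proof} A reduced form of discriminant $D$ has first coefficient $a\leq\sqrt{|D|/3}$, and for each $a$ there are at most $a$ possible middle coefficients. Thus $h_K\leq2(p-1)/3+\sqrt{(p-1)/3}<p$. \end{proof}

\subsection{The index $0$}

By Proposition \ref{zero-prop}, we need $\log_p\bar\alpha$ to have the same valuation as $2p$. The fields that we use for odd $p$ were considered by Ito in connection with Iwasawa $\lambda$-invariants (\cite{Ito}).

For $p=2$ take $K=\Q(\sqrt{-7})$. Up to sign, $\bar\alpha$ is the unit root of $X^2-X+2$ in $\Z_2$. This root is congruent to $3$ modulo $8$, so its logarithm has valuation $2$, as required.

Let $p$ be odd. Let $x\in\{1,2\}$ satisfy $x^2<p$, and put $K_x=\Q\bigl(\sqrt{x^2-p}\bigr)$. The prime $p$ splits in $K_x$, and $p\nmid h_{K_x}$ by Lemma \ref{class-lemma}. Choose the square root that is congruent to $x$ in $\Z_p$. Then $\pi_x=x+\sqrt{x^2-p}$ has norm $p$ and generates $\bar\p$. It therefore suffices to find $x$ with $\log_p\pi_x\not\equiv0\pmod{p^2}$. Expanding the square root, we get
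\[ \log_p\pi_x\equiv\log_p(2x)-\frac{p}{4x^2}\pmod{p^2}. \]
For $p=3$ and $p=7$, this gives $\log_p\pi_1\equiv3/4$ and $\log_p\pi_1\equiv35/4$, respectively, so $x=1$ works. For every other odd $p$ we have
\[ \log_p\pi_2-2\log_p\pi_1\equiv\frac{7p}{16}\not\equiv0\pmod{p^2}, \]
so one of $K_1$ and $K_2$ works.

\subsection{The index $(p+1)/2$}

Here $p\equiv3\pmod4$ and $p\geq7$. Put $k=p-i=(p-1)/2$, so that $\omega^k$ is the character of $\Q(\sqrt{-p})$. We check the condition of Corollary \ref{bernoulli-coro}. First,
\[ B_i/i\equiv B_{1,\omega^k}=-h_{\Q(\sqrt{-p})}\pmod p, \]
so $p\nmid B_i$ by Lemma \ref{class-lemma}.

Take $K=\Q(\sqrt{4-p})$, in which $p$ splits. Then $\chi_K\omega^k=\chi_M$ for the real quadratic field $M=\Q\bigl(\sqrt{p(p-4)}\bigr)$. Its discriminant $D_M$ divides $p(p-4)$ and is exactly divisible by $p$. Let $\epsilon_M$ be its fundamental unit. By \eqref{KL-eq} and the $p$-adic class number formula (\cite[Theorem 5.24]{Wa}),
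\begin{equation} \label{AAC-eq}
-\frac{B_{k,\chi_K}}{k}\equiv L_p(1,\chi_M)=\pm\frac{2h_M\log_p\epsilon_M}{\sqrt{D_M}}\pmod p.
\end{equation}
The class number of a real quadratic field is smaller than the square root of its discriminant (see \cite{Le}), so $h_M<p$. Since $p>3$, the logarithm of any unit of $M$ has valuation at least $1/2$. The unit
\[ \frac{p-2+\sqrt{p(p-4)}}{2}\equiv-1+\frac{\sqrt{p(p-4)}}{2}\pmod p \]
is a power of $\epsilon_M$, and its logarithm has valuation exactly $1/2$. Hence $\log_p\epsilon_M$ has valuation $1/2$, and \eqref{AAC-eq} shows that $p\nmid B_{k,\chi_K}$.

\subsection{Forms of half-integral weight modulo $p$}

For the remaining indices we need the theory of filtrations in half-integral weight (\emph{cf.} \cite{Tupan}). Let $p\geq5$.

The modular forms of weight $\kappa\in\frac12\Z$ on $\Gamma_0(4)$ are the isobaric polynomials in $\vartheta=\sum_{n\in\Z}q^{n^2}$ and $F=\sum_{n\text{ odd}}\sigma_1(n)q^n$, which have weights $1/2$ and $2$ (\cite[\S1]{Cohen}). Since $\vartheta=1+O(q)$ and $F=q+O(q^2)$, a form has $p$-integral $q$-expansion exactly when its polynomial is $p$-integral. Let $\mathcal M$ be the corresponding graded polynomial ring over $\F_p$; the $q$-expansion map is injective on each graded piece.

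Let $\mathsf A,\mathsf B\in\mathcal M$ be the reductions of $E_{p-1}$ and $E_{p+1}$. They are coprime, and their $q$-expansions are $1$ and $E_2$, respectively. Suppose that two homogeneous elements of $\mathcal M$ have the same nonzero $q$-expansion and that their weights differ by an even integer. Then their quotient is a power of $\mathsf A$. Indeed, after multiplying both by a power of $\vartheta$, this is the classical statement in even weight (\cite[\S4.4]{Katz-padic}).

Let $h\neq0$ be the $q$-expansion of an element of $\mathcal M$ whose weight lies in $\frac32+2\Z$. Among such representatives of $h$, exactly one is not divisible by $\mathsf A$. We call its weight the \emph{filtration} $w(h)$.

\begin{lemma} \label{filtration-lemma}
If $p\nmid2w(h)$, then $\theta h\neq0$ and $w(\theta h)=w(h)+p+1$. If $p\,|\,2w(h)$ and $\theta h\neq0$, then $w(\theta h)=w(h)+p+1-c(p-1)$ for an integer $c\geq1$.
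\end{lemma}

\begin{proof} Let $\mathsf H\in\mathcal M$ be the representative of $h$ of weight $\kappa=w(h)$. The operator $\partial=\theta-\frac{\kappa}{12}E_2$ raises the weight from $\kappa$ to $\kappa+2$. Thus $\theta h$ is the $q$-expansion of
\[ \mathsf A\,\partial\mathsf H+\frac{\kappa}{12}\,\mathsf B\mathsf H, \]
which has weight $\kappa+p+1$. As $\mathsf A$ is prime to $\mathsf B$ and does not divide $\mathsf H$, this element is divisible by $\mathsf A$ if and only if $p\,|\,2\kappa$. \end{proof}

\subsection{The remaining indices}

By Corollary \ref{bernoulli-coro}, the next proposition with $k=p-i$ completes the proof of Theorem \ref{choice-thm}.

\begin{proposition} \label{cohen-prop}
Let $k$ be an odd integer with $3\leq k\leq p-2$ and $k\neq(p-1)/2$. If $p\nmid B_{2k}$, then there is an imaginary quadratic field $K$ in which $p$ splits and such that $p\nmid B_{k,\chi_K}$.
\end{proposition}

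\begin{proof} Cohen proved in \cite{Cohen} that $\sum_{n\geq0}H(k,n)q^n$ is a modular form of weight $k+\frac12$ on $\Gamma_0(4)$, with the following coefficients:
\begin{itemize}
\item $H(k,0)=-B_{2k}/2k$;
\item $H(k,n)=0$ if $n\equiv1,2\pmod4$;
\item for all other $n$, the number $H(k,n)$ is an integer multiple of $-B_{k,\chi_K}/k$, where $K=\Q(\sqrt{-n})$.
\end{itemize}
Since $k\neq(p-1)/2$, none of the characters $\chi_K\omega^k$ is trivial, and all these numbers are $p$-integral. Let $h$ be the reduction of the series modulo $p$. Its constant term is nonzero, and $w(h)=k+\frac12$ because this number is smaller than the weight of $\mathsf A$.

Put $w_a=w(\theta^ah)$. As $p\nmid2k+1$, Lemma \ref{filtration-lemma} gives $\theta h\neq0$ and $w_1=k+\frac12+p+1$. It follows that $\theta^ah\neq0$ for all $a$, so we may write
\begin{equation} \label{cycle-eq}
w_{a+1}=w_a+p+1-c_a(p-1)
\end{equation}
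with integers $c_a\geq0$. By the same lemma, $c_a>0$ if and only if $w_a\equiv0\pmod p$.

Suppose that the proposition is false. Then $H(k,n)\equiv0\pmod p$ whenever $-n$ is a nonzero square modulo $p$. Thus $n^{(p-1)/2}$ is constant modulo $p$ on the support of $\theta h$, which means that $\theta^{(p+1)/2}h=\pm\theta h$. Summing \eqref{cycle-eq}, we obtain
\begin{equation} \label{sum-eq}
\sum_{a=1}^{(p-1)/2}c_a=\frac{p+1}{2}.
\end{equation}

Let $a$ be the smallest index in this sum with $c_a>0$. Then $w_a=k+\frac12+a(p+1)$ is divisible by $p$, so $a+k\equiv(p-1)/2\pmod p$. Since $0<a+k<p+(p-1)/2$, it follows that
\[ a=\frac{p-1}{2}-k. \]
If $a'>a$ is the next index with $c_{a'}>0$, then \eqref{cycle-eq} gives $0\equiv w_{a'}\equiv c_a+a'-a\pmod p$. Hence $a'-a\geq p-c_a\geq(p-1)/2$, so $a'$ does not occur in \eqref{sum-eq}. We conclude that $c_a=(p+1)/2$. But then
\[ w_{a+1}=k+\frac12+(a+1)(p+1)-\frac{p^2-1}{2}=k+\frac12-(k-1)(p+1)<0, \]
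which is impossible. \end{proof}

\begin{remark}
The condition $p\nmid B_{2k}$ was used only to ensure that $h\neq0$. When $-n$ is a fundamental discriminant, $H(k,n)$ equals $-B_{k,\chi_K}/k$. So, in the definition of admissibility, $B_{2(p-i)}$ may be replaced by $B_{p-i,\chi}$ for any odd quadratic character $\chi$, with no condition on $\chi(p)$. By contrast, Corollary \ref{bernoulli-coro} shows that the conclusion of Theorem \ref{choice-thm} fails if $i\neq0$ and $p\,|\,B_i$.
\end{remark}

\section{Analytic ranks of residually reducible newforms}

We now prove Theorems A and B and record their consequences for abelian varieties.

\subsection{Results over $K$}

Let $i\in I_p$ be admissible and let $K$ be as in Theorem \ref{choice-thm}. The following result contains Theorem B.

\begin{theorem} \label{K-thm}
Let $f\in\mathcal N_p$ have index $i$, and let $\chi$ be a ring class character of $K$ whose conductor and order are powers of $p$. Then the $f$-isotypic component of $y_\chi$ is nonzero, and $L(f/K,\chi,s)$ has a simple zero at $s=1$.
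\end{theorem}

\begin{proof} By Lemma \ref{index-lemma}, the $q$-expansions of $G_f$ and $G_i$ are congruent modulo $\varpi$. Both functions belong to $R$, so $G_f-G_i\in\varpi R$ by Lemma \ref{q-lemma}. Therefore
\[ \Tr_K(G_f)\equiv\Tr_K(G_i)\not\equiv0\pmod\fP, \]
and Theorem \ref{criterion-thm} applies. \end{proof}

Let $K^{(m)}$ be the layer of degree $p^m$ in the anticyclotomic $\Z_p$-extension of $K$.

\begin{corollary}
Let $p$ be odd and let $f\in\mathcal N_p$ have index $i$. For every $m\geq0$, the group $A_f(K^{(m)})$ has rank $p^m\dim A_f$ and $\Sha(A_f/K^{(m)})$ is finite.
\end{corollary}

\begin{proof} We use the main theorem of \cite{Nekovar}. Suppose that the $f$-isotypic component of $y_\chi$ is nonzero and that $f$ does not have complex multiplication by a quadratic subfield of the field cut out by $\chi$. The theorem then says that this component spans the corresponding eigenspace of the Mordell--Weil group, and that the corresponding part of the Shafarevich--Tate group is finite.

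Since $p$ is odd, $K$ is the only quadratic subfield of $K^{(m)}$. The form $f$ does not have complex multiplication by $K$, because $K$ is ramified at a prime different from $p$. Theorem \ref{K-thm} gives the required nonvanishing for all characters of $\Gal(K^{(m)}/K)$, and hence also for all Galois conjugates of the pairs $(f,\chi)$. Summing over these proves the corollary. \end{proof}

\subsection{Results over $\Q$}

Together with Lemma \ref{regular-lemma}, the next result is Theorem A.

\begin{theorem} \label{Q-thm}
If $f\in\mathcal N_p$ has admissible index, then $r_\an(f)\leq1$. Moreover,
\[ \rank_\Z A_f(\Q)=\ord_{s=1}L(A_f,s)=r_\an(f)\dim A_f \]
and $\Sha(A_f/\Q)$ is finite.
\end{theorem}

\begin{proof} By Theorem \ref{K-thm} with $\chi$ trivial, the product $L(f,s)L(f\otimes\chi_K,s)$ has a simple zero at $s=1$. Both factors are entire, so $r_\an(f)\leq1$. For a newform of analytic rank at most $1$, the other assertions are the theorem of Gross--Zagier and Kolyvagin--Logach\"ev (\cite{GZ}, \cite{KoL}). \end{proof}

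\begin{corollary} \label{RM-coro}
Let $A$ be an abelian variety over $\Q$ with good reduction outside $p$, such that $\End_\Q(A)\otimes\Q$ is a totally real field of degree $\dim A$. Suppose that
\begin{enumerate}
\item $A(\Q)$ has a point of order $p$, or
\item $p$ is regular and $A(\bar\Q)$ has a Galois-stable subgroup of order $p$.
\end{enumerate}
Then $\rank_\Z A(\Q)=\ord_{s=1}L(A,s)\in\{0,\dim A\}$ and $\Sha(A/\Q)$ is finite.
\end{corollary}

\begin{proof} By \cite{Ribet} and \cite{KW}, the variety $A$ is isogenous to $A_f$ for a newform $f$ of weight $2$ and trivial character. Good reduction outside $p$ means that $f\in\mathcal N_p$. The semisimplification of $A[p]\otimes\bar\F_p$ is the sum of the semisimplified mod $\fP$ representations of the Galois conjugates of $f$. After replacing $f$ by a conjugate, we may thus assume that $f$ is reducible modulo $\fP$, with index $0$ in case (1). In both cases the index is admissible, and the conclusions of Theorem \ref{Q-thm} are invariant under isogeny. \end{proof}

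\begin{remark} \label{small-rem}
For $p\leq7$, every $f\in\mathcal N_p$ is reducible modulo $\fP$, so the hypotheses of Theorem A are automatic. Indeed, by Serre's conjecture (\cite{KW}), a twist of an irreducible residual representation would come from a cusp form of level $1$ and weight at most $8$.
\end{remark}

\end{document}
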